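\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\bigin}{bigin}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

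\title[Regularity of powers]{Regularity of powers beyond the regularity of the Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an equigenerated ideal $I$ in a polynomial ring $S_x$ we determine the shape of the function $\reg(I^j)$ for all $j$ larger than the $y$-regularity of the Rees algebra. It is governed by at most $\dim S_x/I$ exceptional exponents, and every function of this shape occurs. With a truncated Rees algebra the same holds for all graded ideals. We also show that $\reg(I^j)$ is linear from an exponent on which depends linearly on the bigraded Betti numbers of the Rees algebra. This bound is attained by ideals with three generators in four variables which have $y$-regularity one and stabilize arbitrarily late.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a nonzero proper graded ideal of $S_x=K[x_1,\ldots,x_n]$. By \cite{CHT} and \cite{KO} there are integers $d$ and $c$ with $\reg(I^j)=dj+c$ for $j\gg0$. This paper is about the exponent from which this formula holds, and about the values of $\reg(I^j)$ before that exponent.

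Suppose that $I$ is generated by $m$ forms of degree $d$. Write its Rees algebra as $R(I)=S/J$ with $S=S_x[y_1,\ldots,y_m]$, and let $r=\reg_y(R(I))$. R\"omer \cite[Theorem 5.3]{RO} showed that $c\le\reg_x(R(I))$ and that the formula holds for $j\ge m_y(\bigin(J))$, the largest $y$-degree of a minimal generator of the bigeneric initial ideal. His proof uses characteristic zero. He also obtained the threshold $\max\{r,w(R(I))\}+m$, where $w$ is defined through the Koszul homology of $R(I)$ \cite[Corollary 5.9]{RO}.

When $\dim S_x/I=0$, Eisenbud and Ulrich \cite{EU} proved that $j\ge\max\{r,1\}$ suffices, and Chardin \cite{CH} extended their result to generators of different degrees. A somewhat larger threshold had been proposed in \cite{CHT} with an incomplete proof; see the introduction of \cite{EU}. In positive dimension, Bisui, H\`a and Thomas \cite{BHT} bounded the corresponding threshold for the $a^*$-invariant.

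Our first result, Theorem \ref{main}, applies as soon as $j>r$, in every dimension and every characteristic. There is a set $Z$ of at most $\dim S_x/I$ integers such that
$$
\reg(I^j)=dj+c+|\{z\in Z\colon z>j\}|\qquad\text{for all } j>r,\ j\notin Z,
$$
and for $j\in Z$ the right-hand side is an upper bound. In dimension zero $Z$ is empty, which is the situation of \cite{EU} and \cite{CH}. The theorem holds for arbitrary graded ideals, with $r$ the $y$-regularity of $\bigoplus_j(I^j)_{\ge dj}$.

Next we replace the bigeneric initial ideal by the Betti table of the Rees algebra. Let $s\ge2$ bound the $y$-degrees of the shifts in its minimal resolution, and let $\beta=\max_i\sum_b\beta_{i,(i+c+1,b)}(R(I))$. Theorem \ref{betti} gives
$$
\reg(I^j)=dj+c\qquad\text{for all } j\ge(\beta+m-1)(s-1)-m+3 .
$$
For every $\beta\ge1$ this bound is attained by an ideal with $n=4$, $m=3$ and $r=1$ (Theorem \ref{three}). Hence no threshold depending only on $n$, $m$ and $r$ exists. In particular the theorem of Eisenbud and Ulrich fails in positive dimension, and $w(R(I))$ cannot be removed from R\"omer's second bound.

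Finally we prove a converse of Theorem \ref{main}. Every set $Z$ of $\delta$ positive integers, with arbitrary losses at its elements, comes from an equigenerated ideal with $\dim S_x/I=\delta$, $n=2\delta+4$ and $r\le4\delta+10$ (Theorem \ref{converse}). Regularity functions were prescribed by Hoa, Nguyen and Trung \cite{HNT} in quotients of polynomial rings. Here the ring is a polynomial ring and $r$ stays bounded.

\section{Preliminaries}

The field $K$ is infinite, of any characteristic. We grade $S=S_x[y_1,\ldots,y_m]$ by $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$, and put $S_y=K[\yb]$, $\mm_x=(\xb)$ and $\mm_y=(\yb)$. For a bigraded module or complex $M$ we abbreviate $M_{(*,j)}$ to $M_j$.

Let $M$ be a finitely generated bigraded $S$-module. Its Betti numbers are $\beta_{i,(a,b)}(M)=\dim_K\Tor_i^S(K,M)_{(a,b)}$, and its $y$-regularity \cite{ACD} is
$$
\reg_y(M)=\max\{b-i\colon\beta_{i,(a,b)}(M)\ne0\}
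=\max\{j+i\colon H^i_{\mm_y}(M)_j\ne0\};
$$
see \cite{BCV} for the second equality. The Koszul complex $K(\yb;M)$ is quasi-isomorphic to its tensor product with the \v Cech complex on $\yb$. Therefore
\begin{equation}\label{shift}
H^\bullet_{\mm_y}(M)_j=0\text{ for } j>\alpha
\quad\Longrightarrow\quad
\beta_{i,(a,b)}(M)=0\text{ for } b>\alpha+m .
\end{equation}
This remains true if the $y_i$ are given other $x$-degrees.

Each $\Tor_i^{S_x}(K,M)$ is a finitely generated $S_y$-module. So $\reg(M_j)$ is constant for $j\gg0$.

Let $I\subset S_x$ be a nonzero proper graded ideal with $\reg(I^j)=dj+c$ for $j\gg0$. By \cite{KO}, $d$ is the least integer such that $(I_{\le d})$ is a reduction of $I$. Applying this to $I^j$ shows that $I^j$ has a minimal generator of degree at least $dj$. We grade $R(I)=S_x[It]$ by $R(I)_{(a,j)}=(I^j)_{dj+a}t^j$ and call
$$
R^{\ge}(I)=\bigoplus_{a,j\ge0}R(I)_{(a,j)}
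$$
the \emph{truncated Rees algebra}. It is an $S$-algebra via $y_i\mapsto f_it$, where $f_1,\ldots,f_m$ span $I_d$. If $I$ is equigenerated, then $R^\ge(I)=R(I)$.

\begin{Lemma}\label{finite}
The $S$-module $R=R^\ge(I)$ is finitely generated, and $\reg(R_j)=\reg(I^j)-dj$ for all $j\ge0$.
\end{Lemma}

\begin{proof}
Let $Q=(I_{\le d})$ and choose $k$ with $I^j=Q^{j-k}I^k$ for $j\ge k$. Then $(I^j)_{\ge dj}$ is spanned by products $g_1\cdots g_{j-k}gh$ of degree at least $dj$, where the $g_i$ are minimal generators of $Q$, $g$ is a minimal generator of $I^k$, and $h$ is a monomial. If no $g_i$ has degree $d$, then $\deg h\ge j-\deg g$. For $j\gg0$ we then have $g_1h'\in I_d$ for a divisor $h'$ of $h$. So in either case the product lies in $I_d\cdot(I^{j-1})_{\ge d(j-1)}$, and $R$ is finitely generated. The second assertion holds because $\reg((I^j)_{\ge dj})=\max\{\reg(I^j),dj\}$.
\end{proof}

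Let $\ell=\dim K[I_d]$, so that $\ell\le\min\{m,n\}$. For equigenerated $I$ this is the analytic spread. We may assume that $K[I_d]$ is finite over $K[f_1,\ldots,f_\ell]$. Then $R^\ge(I)$ is finite over $S_x[y_1,\ldots,y_\ell]$, and $H^i_{\mm_y}(R^\ge(I))=0$ for $i>\ell$. The next lemma compares $R^\ge(I)$ with $R(I)$.

\begin{Lemma}\label{trunc}
Suppose that $I$ has a reduction generated by $u$ forms of degree $d$ and $v$ forms of degree at most $d-\varepsilon$, where $\varepsilon\ge1$. Suppose that $\reg(I^j)\le dj+e$ for all $j\ge0$, and that $H^\bullet_{R(I)_+}(R(I))_j=0$ for $j>\alpha$. Then
$$
\reg_y(R^\ge(I))\le\alpha+v+e/\varepsilon+n .
$$
\end{Lemma}

\begin{proof}
Call the reduction $Q$. The two groups of generators make $R(I)$ a finitely generated bigraded module over $S'=S_x[\yb',\yb'']$. Here the $y'_i$ have $x$-degree $0$ and the $y''_i$ have $x$-degree at most $-\varepsilon$. Let $F=S'(-a_0,-b_0)$ be a summand in the minimal resolution of $R(I)$. By \eqref{shift} we have $b_0\le\alpha+u+v$. Moreover $a_0\le e+n$, since $\Tor^{S_x}_\bullet(K,R(I))$ lives in $x$-degrees at most $e+n$ and the new variables have nonpositive $x$-degrees.

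Let $\fb=(\yb',\yb'')\cap(\yb',\xb)$. The local cohomology of $F$ with respect to $(\yb',\yb'')$ or $(\xb,\yb',\yb'')$ lives in $y$-degrees at most $\alpha$. With respect to $(\yb',\xb)$ it is spanned by Laurent monomials with negative exponents in $\xb$ and $\yb'$. If such a monomial has degree $\nu$ in $\yb''$, then its $x$-degree is at most $e-\varepsilon\nu$ and its $y$-degree is at most $\alpha+v+\nu$. By the Mayer--Vietoris sequence, $H^\bullet_\fb(F)_{(a,j)}=0$ for $a\ge0$ and $j>\alpha+v+e/\varepsilon$. The same then holds for $R(I)$.

Since $(Q^i)_{di}=(Q_d)^i$, the elements of $I_d$ are integral over $K[Q_d]$. Hence $\fb$, $Q_dt$ and $I_dt$ generate ideals of $R(I)$ with the same radical. As $I_dt$ has $x$-degree zero, the part of $H^i_\fb(R(I))$ of nonnegative $x$-degree is $H^i_{\mm_y}(R^\ge(I))$. This module vanishes for $i>n$, and the bound follows.
\end{proof}

\section{Regularity of powers of ideals}

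For $Z\subset\ZZ$ we write $Z_{>j}=\{z\in Z\colon z>j\}$.

\begin{Lemma}\label{record}
Let $h\colon\ZZ\to\ZZ\cup\{-\infty\}$ satisfy $h(j)=c\in\ZZ$ for $j\gg0$. Assume that, for some $\ell\ge1$ and all $j$,
$$
h(j)\le c+\ell-1\quad\text{and}\quad h(j)\le\max_{1\le k\le\ell}\{h(j-k)-k+1\}.
$$
Then there is a set $Z\subset\ZZ$ with $|Z|\le\ell-1$ such that:
\begin{enumerate}
\item $h(j)\le c+|Z_{>j}|$ for all $j$.
\item If $j\notin Z$, then $h(j)=c+|Z_{>j}|$ and $h(j-1)\le h(j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $U(j)=\sup_{k\le j}\{h(k)+k\}$. The hypotheses give
$$
U(j)\le j+c+\ell-1,\qquad U(j-1)\le U(j)\le U(j-1)+1,
$$
and $U(j)=j+c$ for $j\gg0$. Thus all $U(j)$ are finite. With $Z=\{j\colon U(j)=U(j-1)\}$ we get $U(j)=j+c+|Z_{>j}|$ for all $j$. This proves $|Z|\le\ell-1$ and (i). If $j\notin Z$, then $h(j)+j=U(j)>U(j-1)\ge h(j-1)+j-1$, which is (ii).
\end{proof}

An inequality of the second kind appears, for large $j$, in the proof of \cite[Corollary 5.9]{RO}. To have it for all $j\in\ZZ$ we replace modules by complexes. For a bounded cochain complex $C$ of graded $S_x$-modules, not necessarily finitely generated, let $H^i_{\mm_x}(C)$ be the cohomology of its tensor product with the \v Cech complex on $\xb$. Set
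$$
\reg(C)=\sup\{a+i\colon H^i_{\mm_x}(C)_a\ne0\}.
$$

\begin{Proposition}\label{module}
Let $M$ be a bigraded $S$-module which is finite over $S_x[y_1,\ldots,y_\ell]$, with $\reg(M_j)=c\in\ZZ$ for $j\gg0$. Consider the complex
$$
C\colon\quad0\to\bigoplus_{i\le\ell}M_{y_i}\to\bigoplus_{i<k\le\ell}M_{y_iy_k}\to\cdots\to M_{y_1\cdots y_\ell}\to0
$$
in degrees $0,\ldots,\ell-1$. Then $h(j)=\reg(C_j)$ satisfies the hypotheses of Lemma \ref{record}. Moreover $h(j)=\reg(M_j)$ whenever $H^\bullet_{\mm_y}(M)_j=0$.
\end{Proposition}

\begin{proof}
The augmented complex $M\to C$ computes $H^\bullet_{\mm_y}(M)$. This gives the last assertion, and with it $h(j)=c$ for $j\gg0$.

Each term of $C_j$ is a sum of direct limits of modules $M_{j'}$ with $j'\to\infty$, along maps of degree zero. Local cohomology commutes with direct limits, so each term has regularity at most $c$. Hence $h(j)\le c+\ell-1$.

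The Koszul complex on $y_1,\ldots,y_\ell$ is exact on every term of $C$. So for each $j\in\ZZ$ there is an exact sequence of complexes
$$
0\to C_{j-\ell}\to\cdots\to C_{j-2}^{\oplus\binom\ell2}\to C_{j-1}^{\oplus\ell}\to C_j\to0 .
$$
If $H^i_{\mm_x}(C_j)_a\ne0$, it follows that $H^{i+k-1}_{\mm_x}(C_{j-k})_a\ne0$ for some $k$ with $1\le k\le\ell$. This is the second inequality.
\end{proof}

\begin{Theorem}\label{main}
Let $I\subset S_x$ be a nonzero proper graded ideal with $\reg(I^j)=dj+c$ for $j\gg0$. Put $r=\reg_y(R^\ge(I))$, $\ell=\dim K[I_d]$ and $\delta=\dim S_x/I$. There is a set $Z$ of at most $\min\{\delta,\ell-1\}$ integers, all larger than $r$, such that:
\begin{enumerate}
\item $\reg(I^j)\le dj+c+|Z_{>j}|$ for all $j\ge r$.
\item $\reg(I^j)=dj+c+|Z_{>j}|$ for all $j>r$ with $j\notin Z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Proposition \ref{module} to $R=R^\ge(I)$. Let $\widetilde Z$ be the set given by Lemma \ref{record}, and put $Z=\widetilde Z_{>r}$. Since $R$ is a domain, $H^0_{\mm_y}(R)=0$, and so $H^\bullet_{\mm_y}(R)_j=0$ for $j\ge r$. By Lemma \ref{finite} we obtain (i), (ii) and $|Z|\le\ell-1$. It remains to prove $|Z|\le\delta$. As $\ell\le n$, we may assume $\delta\le n-2$.

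We claim that for $j\le r$
\begin{equation}\label{high}
H^i_{\mm_x}(C_j)\cong H^i_{\mm_x}(S_x(dj))\qquad\text{if } i\ge\delta+\max\{2,\,r-j+1\}.
\end{equation}
The ideal $(f_1,\ldots,f_\ell)$ has the same radical as $I$, hence height at least two. Thus
$$
H^0(C_j)\subseteq\bigcap_{k\le\ell}(S_x)_{f_k}t^j=S_xt^j\cong S_x(dj).
$$
Inverting $f_k$ turns $R$ into $(S_x)_{f_k}[t]$ and $\mm_yR$ into $(t)$. So the modules $S_x(dj)/H^0(C_j)$ and $H^p(C_j)$, $p\ge1$, are supported on $V(I)$. Their local cohomology vanishes in cohomological degrees above $\delta$. For $p\ge1$ we have $H^p(C_j)=H^{p+1}_{\mm_y}(R)_j$, which is zero if $p\ge r-j$. Hence $H^i_{\mm_x}(C_j/H^0(C_j))=0$ for $i\ge\delta+r-j$. In the range of \eqref{high} both sides are therefore isomorphic to $H^i_{\mm_x}(H^0(C_j))$.

Suppose that $|Z|>\delta$. Let $j$ be the largest integer with $j\le r$ and $j\notin\widetilde Z$; it may be negative. Then $h(j)=c+(r-j)+|Z|$. Choose $a$ and $i$ with $a+i=h(j)$ and $H^i_{\mm_x}(C_j)_a\ne0$.

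For $j'\gg0$ the module $R_{j'}$ has positive depth and regularity $c$, so all its local cohomology lives in degrees at most $c-1$. Passing to direct limits, the same is true for $C_j$. Thus $a\le c-1$ and $i\ge\delta+r-j+2$. Now \eqref{high} applies to both $j$ and $j-1$, and gives
$$
H^i_{\mm_x}(C_{j-1})_{a+d}\cong H^i_{\mm_x}(S_x)_{dj+a}\cong H^i_{\mm_x}(C_j)_a\ne0 .
$$
So $h(j-1)\ge h(j)+d>h(j)$, contrary to Lemma \ref{record}(ii).
\end{proof}

\begin{Corollary}
In the situation of Theorem \ref{main}:
\begin{enumerate}
\item $\reg(I^{j+1})=\reg(I^j)+d$ for all but at most $2\delta$ integers $j>r$.
\item If $e=\max\{\reg(I^j)-dj\colon r<j\le r+\delta+1\}$, then $e-\delta\le c\le e$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The equality in (i) holds unless $j$ or $j+1$ lies in $Z$. For (ii), all $\delta+1$ numbers are at most $c+\delta$, and at least one of the exponents is not in $Z$.
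\end{proof}

\begin{Remark}
For equigenerated $I$, Proposition \ref{module} also applies to the symmetric algebra $S(I)$. So (i) and (ii) of Theorem \ref{main} hold for the symmetric powers $S^j(I)$ with $j>\reg_y(S(I))$, with their own constant $c$ and a set $Z$ of at most $m-1$ elements.
\end{Remark}

\section{Bigraded Betti numbers}

We now bound the exponent from which the regularity is linear. As in \cite{GLP}, we estimate the regularity of a sheaf by a complex of Eagon--Northcott type. We use the following facts on $\PP^{m-1}$ from \cite[Section 1.8 and Appendix B]{LA}. Their proofs are valid over any field.
\begin{itemize}
\item A $0$-regular sheaf is globally generated, and a tensor product of $0$-regular vector bundles is $0$-regular.
\item If $\cdots\to\mathcal L_1\to\mathcal L_0\to\mathcal F\to0$ is exact and $\mathcal L_k$ is $(N+k)$-regular for $0\le k\le m-2$, then $\mathcal F$ is $N$-regular.
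\item If $\cG\to\cE$ is a surjection of vector bundles and $\cE$ has rank $\rho$, then the Buchsbaum--Rim complex resolves the kernel by the bundles
$$
\mathcal L_k=\textstyle\bigwedge^{\rho+1+k}\cG\otimes(\Sym^k\cE)^*\otimes\det\cE^*,\qquad k\ge0 .
$$
\end{itemize}

\begin{Lemma}\label{sym}
Let $0\to\cE\to\cG_p\to\cdots\to\cG_0\to0$ be an exact sequence on $\PP^{m-1}$ in which each $\cG_i$ is a sum of line bundles of nonpositive degree. Then $(\Sym^k\cE)^*$ is $0$-regular for all $k\ge0$.
\end{Lemma}

\begin{proof}
We use induction on $p$ and then on $k$. The cases $p=0$ and $k=0$ are clear. The sheaves $\cE$ and $\cE'=\cG_p/\cE$ are vector bundles, and $\Sym^k\cG_p/\Sym^k\cE$ has a filtration with factors $\Sym^i\cE'\otimes\Sym^{k-i}\cE$ for $1\le i\le k$. By induction the duals of these factors are $0$-regular. So $(\Sym^k\cE)^*$ is the quotient of the $0$-regular bundle $(\Sym^k\cG_p)^*$ by a $0$-regular subbundle, and is itself $0$-regular.
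\end{proof}

\begin{Theorem}\label{betti}
Let $m\ge2$, and let $R$ be a finitely generated $\NN^2$-graded $S$-module with $R_0=S_x$ and $R_j\ne0$ for all $j\ge0$. Let $c=\reg(R_j)$ for $j\gg0$. Choose $s\ge2$ such that $\beta_{i,(a,b)}(R)=0$ for $b>s$, and put $\beta=\max_i\sum_b\beta_{i,(i+c+1,b)}(R)$. Then
$$
\reg(R_j)=c\qquad\text{for all } j\ge j_0=(\beta+m-1)(s-1)-m+3 .
$$
\end{Theorem}

\begin{proof}
Note that $c\ge0$ and $j_0=s+\beta(s-1)+(m-2)(s-2)\ge s$. Let $F$ be the minimal bigraded free resolution of $R$. Fix $a\ge\max\{c,1\}$ and put $G=(F/\mm_xF)_{(a,*)}$. Then
$$
G_i=\bigoplus_bS_y(-b)^{\beta_{i,(a,b)}(R)},\qquad H_i(G)_j=\Tor_i^{S_x}(K,R_j)_a .
$$
Since $R_0=S_x$ and $a\geq1$, only shifts with $1\le b\le s$ occur.

Let $\cG$ be the associated complex of sheaves on $\PP^{m-1}$, and let $\cZ_i=\Ker(\cG_i\to\cG_{i-1})$. As $m\ge2$,
\begin{equation}\label{cok}
H_i(G)_j=\Coker\bigl(H^0(\cG_{i+1}(j))\to H^0(\cZ_i(j))\bigr).
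\end{equation}
Put $p=a-c-1$. For $i\le p$ the module $H_i(G)$ has finite length, by the definition of $c$. So we have exact sequences of vector bundles
\begin{equation}\label{ses}
0\to\cZ_{i+1}\to\cG_{i+1}\to\cZ_i\to0\qquad(i\le p).
\end{equation}

We show that $\cZ_{p+1}$ is $j_0$-regular. The bundle $\cE=\cZ_p(1)\subseteq\cG_p(1)$ has rank $\rho\le\beta$. If $\rho=0$, then $\cZ_{p+1}=\cG_{p+1}$ is $s$-regular. Otherwise Lemma \ref{sym} shows that all $(\Sym^k\cE)^*$ are $0$-regular. In particular $\cE^*$ is globally generated, so $\det\cE^*$ has nonnegative degree. The term $\mathcal L_k$ in the Buchsbaum--Rim resolution of $\cZ_{p+1}(1)$ is therefore $(\rho+1+k)(s-1)$-regular. For $k\le m-2$ we have
$$
(\rho+1+k)(s-1)-k\le(\beta+m-1)(s-1)-(m-2)=j_0-1 .
$$
Hence $\cZ_{p+1}(1)$ is $(j_0-1)$-regular, as required. By \eqref{ses} and descending induction, all $\cZ_i$ with $i\le p+1$ are $j_0$-regular.

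Let $j\ge j_0$. For $i\le p$, \eqref{cok} and \eqref{ses} embed $H_i(G)_j$ in $H^1(\cZ_{i+1}(j))=0$. This holds for all $a>c$, so $\reg(R_j)\le c$. If $c=0$ we are done.

If $c>0$, choose $a\geq c$ such that $H_{a-c}(G)=H_{p+1}(G)$ does not have finite length. Then $\cG_{p+2}\to\cZ_{p+1}$ is not surjective. Since $\cZ_{p+1}(j)$ is globally generated, \eqref{cok} gives $H_{p+1}(G)_j\ne0$. Thus $\reg(R_j)\ge c$.
\end{proof}

\begin{Corollary}\label{linear}
Let $I\subset S_x$ be a nonzero proper graded ideal. Take $m\geq2$ forms spanning $I_d$, and define $s$ and $\beta$ by the resolution of $R^\ge(I)$. Then $\reg(I^j)=dj+c$ for all $j\ge(\beta+m-1)(s-1)-m+3$. In particular this holds for $j\ge(\beta+m)(r+m)$, where $r=\reg_y(R^\ge(I))$.
\end{Corollary}

\begin{proof}
Combine Theorem \ref{betti} with Lemma \ref{finite}. By \eqref{shift} one may take $s=r+m$.
\end{proof}

For equigenerated $I$ the same statement holds for the symmetric powers, with $S(I)$ in place of $R^\ge(I)$.

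\section{Ideals with three generators}

An equigenerated ideal with two generators is a multiple of a complete intersection, and the regularity of its powers is linear from the first power on. Three generators already allow arbitrarily late stabilization.

\begin{Theorem}\label{three}
For every $k\ge1$ there is an ideal $I\subset K[x_1,\ldots,x_4]$, generated by three forms of the same degree $d$, such that:
\begin{enumerate}
\item $\reg_y(R(I))=1$.
\item $\reg(I^j)-dj$ equals $c+1$ for $1\le j\le k$, is less than $c$ for $j=k+1$, and equals $c$ for $j\ge k+2$.
\item In Corollary \ref{linear} one has $\beta=k$ and may take $s=2$. The resulting bound $k+2$ is attained.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $n=4$, $m=3$ and $l=k+2$. We construct the defining ideal of the Rees algebra as a Bourbaki ideal of a module $E$ with a known resolution.

\emph{Step 1: the module $E$.}
Let $\varphi\colon S_y(-1)^l\to S_y^k$ be the matrix whose $i$-th row has $y_1,y_2,y_3$ in the columns $i,i+1,i+2$ and zeros elsewhere. It has rank $k$ at every point of $\PP^2$. So its cokernel has finite length and is resolved by the Buchsbaum--Rim complex
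$$
0\to S_y(-k-2)^k\to S_y(-k-1)^l\to S_y(-1)^l\to S_y^k .
$$
Hence
\begin{equation}\label{phi}
\begin{aligned}
(\Coker\varphi)_b\ne0&\iff0\le b\le k-1,\\
(\Ker\varphi)_b\ne0&\iff b\ge k+1 .
\end{aligned}
\end{equation}

Let $\Lambda_i=S(-i,0)^{\binom4i}$ be the terms of the Koszul complex $K(\xb;S)$, and let $\Omega_i=\Coker(\Lambda_{i+1}\to\Lambda_i)$. The modules $\Omega_2$ and $\Omega_3$ are locally free of rank three outside $V(\mm_x)$. The matrix $\varphi$ defines a map of complexes
$$
(\Lambda_4\to\Lambda_3\to\Lambda_2)^l(0,-1)\longrightarrow(\Lambda_4\to\Lambda_3\to0)^k .
$$
Its mapping cone resolves a module $E$, which fits into an exact sequence
$$
0\to\Omega_3^k\to E\to\Omega_2^l(0,-1)\to0 .
$$
Let $P=S(-3,0)^{3k-2}\oplus S(-3,-1)^{3l+1}$. Let $\psi\colon P\to E$ be a general map of degree $(0,0)$, and put $Q=\Coker\psi$.

\emph{Step 2: the degeneracy locus of $\psi$.}
In this step we work over $\overline K$. Evaluating the $x_i$ at a point $\xi\in\PP^3$ turns $\psi$ into a map
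$$
\begin{pmatrix}A&B\\0&C\end{pmatrix}\colon
S_y^{3k-2}\oplus S_y(-1)^{3l+1}\to S_y^{3k}\oplus S_y(-1)^{3l},
$$
where $A$ and $C$ are scalar matrices and $B$ is a matrix of linear forms. Since $E$ is generated in $x$-degrees at most three, the linear map $\psi\mapsto(A,B,C)$ is surjective for each $\xi$.

Let $X_\xi\subseteq\PP^2$ be the locus where this block matrix is not injective. If $A$ is injective, $B$ induces a matrix $\overline B$ of linear forms from $\Ker C$ to the two-dimensional space $\Coker A$, and $X_\xi$ is the locus where $\overline B$ is not injective. Call the triple \emph{good} if $A$ is injective, $C$ is surjective and the two entries of $\overline B$ are linearly independent. In that case $X_\xi$ is a point. The three conditions fail in codimensions $3$, $2$ and $2$.

If $X_\xi=\PP^2$, then one of the following holds:
\begin{itemize}
\item $A$ is not injective (codimension $3$);
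\item $\dim\Ker C\ge3$ (codimension $6$);
\item $\dim\Ker C=2$ and $\det\overline B=0$ (codimension at least $3$);
\item $\dim\Ker C=1$ and $\overline B=0$ (codimension $6$).
\end{itemize}
Now count dimensions in the space of pairs $(\xi,\psi)$. For general $\psi$, the points $\xi$ with a triple that is not good form a set of dimension at most one, and $X_\xi=\PP^2$ for only finitely many $\xi$. As $K$ is infinite, such a $\psi$ exists over $K$. It follows that $X=\bigcup_\xi\{\xi\}\times X_\xi$ has dimension three, and that the part of $X$ over any proper closed subset of $\PP^3$ has dimension at most two.

\emph{Step 3: the Rees algebra.}
By Step 2 the map $\psi$ is injective and $Q$ has rank one. The module $Q$ is locally free outside $V(\mm_x)$, $V(\mm_y)$ and the cone over $X$. So $Q_\pp$ is free if $\pp$ has height at most one, and also if $\pp$ has height two and $\pp\cap S_x\ne0$. Furthermore $Q$ has the free resolution
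\begin{equation}\label{res}
0\to\Lambda_4^l(0,-1)\to\Lambda_4^k\oplus\Lambda_3^l(0,-1)\oplus P\to\Lambda_3^k\oplus\Lambda_2^l(0,-1).
\end{equation}
At primes of height at most three $E$ is free, so there $Q$ has projective dimension at most one.

By the Auslander--Buchsbaum formula, an associated prime of $Q$ has height at most two, hence at most one, hence zero. Thus $Q\cong J(\sigma,\tau)$ for some integers $\sigma,\tau$ and a bigraded ideal $J$ of height at least two. In the same way an associated prime $\pp$ of $S/J$ has height at most three, hence exactly two. Since $J_\pp$ is not free, $\pp\cap S_x=0$. So $R=S/J$ is torsion-free over $S_x$.

Let $L$ be the quotient field of $S_x$. The triple at the generic point of $\PP^3$ is good. Thus $Q\otimes_{S_x}L$ is the cokernel of a map $L[\yb](-1)\to L[\yb]^2$ given by two independent linear forms. Isomorphic ideals of height at least two in $L[\yb]$ are equal. So these two forms generate $JL[\yb]$, and $\tau=1$.

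Therefore $R$ embeds in $R\otimes_{S_x}L\cong L[t]$. The graded torsion-free $S_x$-module $R_1$ has rank one and is generated by three elements of degree zero. So $R_1\cong I(d)$ for an ideal $I=(f_1,f_2,f_3)$ generated in some degree $d$. After rescaling $t$ we have $y_i\mapsto f_it$, that is, $R=R(I)$.

\emph{Step 4: the regularity.}
Twisting \eqref{res} by $(-\sigma,-1)$ and appending $F_0=S$ gives a free resolution $F$ of $R(I)$. In $F_1,F_2,F_3$ the $y$-shifts are $1$ and $2$. The summand $\Lambda_2^l(0,-1)$ has the least $x$-shift in \eqref{res}, so it gives minimal generators of $J$ of degree $(\sigma+2,2)$. Hence $\sigma+2\ge0$, $\reg_y(R(I))=1$, and we may take $s=2$.

Now replace $I$ by the ideal generated by its image under the flat map $x_i\mapsto x_i^4$. This multiplies $d$ and all $x$-shifts of $F$ by four and preserves the $y$-shifts. Put $c=4(\sigma+4)-3$. In $x$-degree $c+3$ the complex $F/\mm_xF$ is
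$$
S_y(-2)^l\xrightarrow{\ \pm\varphi\ }S_y(-1)^k,
$$
placed in homological degrees $3$ and $2$. All other $x$-shifts are at most $c-1$. So $\Tor_i^{S_x}(K,R(I)_j)_a$ vanishes for $a-i\ge c$, with the two exceptions
\begin{align*}
\Tor_2^{S_x}(K,R(I)_j)_{c+3}&=(\Coker\varphi)_{j-1},\\
\Tor_3^{S_x}(K,R(I)_j)_{c+3}&=(\Ker\varphi)_{j-1}.
\end{align*}
Now (ii) follows from \eqref{phi}. Since $\varphi$ has linear entries, the only nonzero Betti number with $a-i=c+1$ is $\beta_{2,(c+3,1)}=k$. This gives (iii).
\end{proof}

\begin{Remark}
We do not know whether arbitrarily late stabilization, with $m$ and $r$ bounded, also occurs in three variables. The same question for $r=0$, that is, for $d$-sequences \cite[Corollary 3.2]{RO}, is not settled here either.
\end{Remark}

\section{Prescribed regularity functions}

Fix a set $Z$ of $\delta\ge1$ positive integers, and an integer $\gamma_z\ge0$ for each $z\in Z$. Put $\gamma_j=0$ for $j\notin Z$. Let $B_0=K[x_z\colon z\in Z]$ and $B=B_0[q_0,\ldots,q_\delta]$, bigraded with the $q_i$ as $y$-variables. We first realize the desired function by a $B$-module. The construction follows that of the supernatural bundles of Eisenbud and Schreyer \cite{ES}.

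\begin{Lemma}\label{M}
There is a finitely generated $\NN^2$-graded $B$-module $M$ with $\reg_y(M)=0$ and
$$
\reg(M_{2j-1})=\sum_{z\in Z}\gamma_z+|Z_{>j}|-\gamma_j\qquad\text{for all } j\ge1 .
$$
\end{Lemma}

\begin{proof}
For $z\in Z$ let $k=2z+\delta$, and take the exact sequence on $\PP^1$
$$
0\to\cO(-2z)\to\cO(\delta)^{k+1}\xrightarrow{\ \varphi\ }\cO(\delta+1)^k\to0
$$
in which $\varphi$ is the band matrix in the two coordinates. Put $\mathcal N^z_a=\cO(\delta)^{k+1}$ for $0\le a\le\gamma_z$, and $\mathcal N^z_a=\cO(\delta+1)^k$ for $a>\gamma_z$. Let $x_z\colon\mathcal N^z_a\to\mathcal N^z_{a+1}$ be $\varphi$ for $a=\gamma_z$ and the identity otherwise.

For $b\ge0$ consider the graded $K[x_z]$-module $N^z_b=\bigoplus_{a\ge0}H^0(\mathcal N^z_a(b))$. It has minimal generators in degree $0$. Its other minimal generators and its minimal relations lie in degree $\gamma_z+1$. They are given by $H^1(\cO(b-2z))$ and $H^0(\cO(b-2z))$ respectively. So $\reg(N^z_{2j-1})$ is $\gamma_z+1$ for $j<z$, is $0$ for $j=z$, and is $\gamma_z$ for $j>z$. Regularity is additive on tensor products over $K$. Hence the $B_0$-modules $M_b=\bigotimes_{z\in Z}N^z_b$ have the stated regularities.

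Let the $q_i$ act on $M=\bigoplus_{b\ge0}M_b$ as $\delta+1$ sections of $\cO(1,\ldots,1)$ without common zero on $(\PP^1)^\delta$. They define a finite map $\pi$ to $\PP^\delta$. By the K\"unneth formula,
$$
M_{(a,*)}=\bigoplus_{b\ge0}H^0(\PP^\delta,(\pi_*\mathcal V_a)(b)),
$$
where $\mathcal V_a$ is a sum of line bundles of degree at least $\delta$ on every factor. So $\pi_*\mathcal V_a$ is $0$-regular, and $M_{(a,*)}$ has regularity $0$ over $K[q_0,\ldots,q_\delta]$. Thus $M$ is generated by the finite $B_0$-module $M_0$, and $\reg_y(M)=0$.
\end{proof}

To pass from $M$ to an ideal we omit monomials from a power of an ideal of variables without changing its square, as in the familiar example $(p_1^4,p_1^3p_2,p_1p_2^3,p_2^4)$.

\begin{Theorem}\label{converse}
There is an ideal $I$, generated in one degree $d$, in a polynomial ring $S_x$ with $2\delta+4$ variables such that:
\begin{enumerate}
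\item $\dim S_x/I=\delta$ and $\reg_y(R(I))\le4\delta+10$.
\item $\reg(I^j)=dj+c+|Z_{>j}|-\gamma_j$ for some constant $c$ and all $j\ge1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: the ideal.}
Take $M$ from Lemma \ref{M}. Since $\reg_y(M)=0$, we can write $M=\Phi/U$, where $\Phi=\bigoplus_{i=1}^\mu B(-a_i,0)$ and $U$ is generated in $q$-degrees $0$ and $1$. Let $A=B[p_1,p_2,p_3]$, $\pp=(p_1,p_2,p_3)$ and $\qq=(q_0,\ldots,q_\delta)$. Choose $N\ge6\mu+\max_ia_i$ and put
$$
g_i=p_1^{2\mu+2i}\,p_2^{N-2\mu-2i-a_i}\,p_3^{a_i}\qquad(1\le i\le\mu).
$$
Let $\fa_0$ be generated by all other monomials of degree $N$ in $p_1,p_2,p_3$. Then
\begin{equation}\label{gap}
\pp\fa_0=\pp^{N+1}\qquad\text{and}\qquad\fa_0^2=\pp^{2N}.
\end{equation}
For the first equality, note that each $p_\nu g_i$ has a divisor of degree $N$ in which the exponent of $p_1$ is odd. For the second, let $w$ be a monomial of degree $2N$ divisible by some $g_i$. Write $w=(p_1p_2)^{2\mu}w'w''$ with $\deg w'=\deg w''$. Among the $2\mu+1$ factorizations
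$$
w=(p_1^\nu p_2^{2\mu-\nu}w')(p_1^{2\mu-\nu}p_2^\nu w''),\qquad0\le\nu\le2\mu,
$$
at most $2\mu$ have one of the $g_i$ as a factor. This proves \eqref{gap}.

Let $\fa=\fa_0+(\sum_ib_ig_i\colon(b_1,\ldots,b_\mu)\in U)$. By \eqref{gap}, $\pp^N/\fa\cong M$, and $\fa^i=\pp^{Ni}$ for $i\ge2$. Put
$$
I'=\qq^2+\fa\ \subseteq\ L=\qq^2+\pp^N .
$$
The expansions of $I'^j$ and $L^j$ differ only in the terms $\qq^{2j-2}\fa$ and $\qq^{2j-2}\pp^N$. So for $j\ge1$ the quotient $L^j/I'^j$ lives in $p$-degree $N$ and in $q$-degrees $2j-2$ and $2j-1$. Since $U$ is generated in $q$-degrees at most one, we get an isomorphism of $B_0$-modules
\begin{equation}\label{quot}
L^j/I'^j\cong\bigl(M_0\otimes_KK[q_0,\ldots,q_\delta]_{2j-2}\bigr)\oplus M_{2j-1}.
\end{equation}
The second summand is an $A$-submodule annihilated by $\pp+\qq$.

Put $\lambda=N+1$. Give the $x_z$ weight $1$, the variables $p_1,p_2,p_3$ the weights $\lambda,\lambda,\lambda+1$, and the $q_i$ a weight $\omega$. Then $g_i$ has weight $N\lambda+a_i$, so $I'$ is homogeneous. Take $\omega$ so large that $\omega\ge N(\lambda+1)$, that $\omega\ge\reg(M_0)+2$, and that $I'$ is generated in weights at most $d=2\omega$.

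Embed $A$ in a standard graded polynomial ring $S_x$ with $n=2\delta+4$ variables by sending each variable of weight $e$ to the $e$-th power of its own new variable. This map is flat. Put $I''=I'S_x$ and $I=(I'')_{\ge d}$. Then $I$ is generated in degree $d$, $\dim S_x/I=\delta$, and $I^j=(I''^j)_{\ge dj}$.

\emph{Step 2: the regularity of the powers.}
Let $W$ be a finitely generated graded $A$-module annihilated by $\pp+\qq$. Then $\reg(W\otimes_AS_x)$ is the regularity of $W$ over $B_0$ plus
$$
\kappa=(\delta+1)(\omega-1)+3\lambda-2 .
$$
Fix $j\ge1$ and put $\theta=(2j-1)\omega+N\lambda$. By \eqref{quot}, $A/I'^j$ has the submodule $M_{2j-1}(-\theta)$, whose regularity over $B_0$ is at least $\theta$.

Filter the quotient by total degree in the $p$'s and $q$'s. The factors are sums of copies of $M_0(-\theta+\omega)$ and of free modules $B_0w$, where $w\notin L^j$ is a monomial in the $p$'s and $q$'s. If $Ni\le\deg_pw<N(i+1)$, then $\deg_qw\le2(j-i)-1$. So the weight of $w$ is at most
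$$
(2j-2i-1)\omega+(Ni+N-1)(\lambda+1)\le\theta-2 .
$$
Thus all factors have regularity at most $\theta-2$ over $B_0$. It follows that $\reg(S_x/I''^j)=\theta+\kappa+\reg(M_{2j-1})$, that is,
\begin{equation}\label{value}
\reg(I''^j)=dj+(N\lambda-\omega+\kappa+1)+\reg(M_{2j-1}).
\end{equation}
In particular the slope for $I''$ is $d$, and $R^\ge(I'')=R(I)$. Lemmas \ref{finite} and \ref{M} now give (ii).

\emph{Step 3: the $y$-regularity.}
Let $A_0=B_0[q_0^2,\ldots,q_\delta^2,p_1^N,p_2^N,p_3^N]$, and let $Q\subset A_0$ be generated by the adjoined elements. Then $QA$ is a reduction of both $I'$ and $L$. We compute local cohomology with respect to $R(Q)_+$.

The ring $A$ is free over $A_0$ on the monomials $w$ with $q$-exponents less than $2$ and $p$-exponents less than $N$. We have
$$
L^j=\bigoplus_wQ^{\,j-o(w)}w,\qquad
o(w)=\Bigl\lfloor\frac{\deg_qw}2\Bigr\rfloor+\Bigl\lfloor\frac{\deg_pw}N\Bigr\rfloor\le\delta+2,
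$$
where $Q^i=A_0$ for $i\le0$. So $R(L)$ contains $\bigoplus_wR(Q)(-o(w))$, with a quotient concentrated in degrees below $\delta+2$. As $Q$ is generated by a regular sequence, $R(Q)$ has regularity zero. Hence the local cohomology of $R(L)$ vanishes in degrees $j>\delta+2$.

By \eqref{quot}, $R(L)/R(I')$ is annihilated by the $p_i^Nt$. As a module over the $q_i^2t$ it is the sum of the even part of $M_0\otimes_KK[q_0,\ldots,q_\delta]$ and the odd part of $M$. The local cohomology of these two modules with respect to $\qq$ vanishes in positive $q$-degrees. So that of $R(L)/R(I')$ vanishes for $j\ge2$. Therefore the local cohomology of $R(I')$, and by flatness that of $R(I'')$, vanishes for $j>\delta+2$.

For $\omega$ large, \eqref{value} gives $\reg(I''^j)\le dj+(\delta+1)\omega$ for all $j$. Apply Lemma \ref{trunc} to $I''$ and its reduction $QS_x$, with $\alpha=\delta+2$, $v=3$, $\varepsilon=\omega$ and $e=(\delta+1)\omega$. We obtain
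\[
\reg_y(R(I))\le(\delta+2)+3+(\delta+1)+(2\delta+4)=4\delta+10 .\qedhere
\]
\end{proof}

Adjoining variables raises $\dim S_x/I$ and changes neither $\reg(I^j)$ nor $\reg_y(R(I))$, so sets with fewer than $\delta$ elements are covered as well. Thus in each dimension $\delta$ every function allowed by Theorem \ref{main} occurs, up to the linear term $dj+c$, with $r\le4\delta+10$. In particular the bound $|Z|\le\dim S_x/I$ is sharp for every $\delta$, and the bound of Eisenbud and Ulrich already fails when $\dim S_x/I=1$.

\end{document}
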